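\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\IE}{\mathbb{E}}
\newcommand{\IL}{\mathbb{L}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\pc}{p_c(d)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the large-$N$ limit\\ for $k$-fractal percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{$k$-fractal percolation} every surviving cube is cut into $N^d$ congruent pieces, and $k$ of these, chosen at random, survive. Broman, van de Brug, Camia, Joosten and Meester proved that the critical value of $k/N^d$ tends, as $N\to\infty$, to the site percolation threshold of a certain lattice. We give a short proof of their theorem, by a first moment bound below the threshold and a quadratic recursion above it. The proof uses only classical facts about Bernoulli percolation, and no earlier result on fractal percolation. It extends to a random number of surviving pieces, where it answers a question of the same authors.
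\end{abstract}

\section{Introduction}\label{sec intro}

Mandelbrot's fractal percolation \cite{Man} is a random Cantor set in $[0,1]^d$, $d\geq2$, with two parameters $N\geq 2$ and $p$. One cuts the unit cube into $N^d$ congruent closed cubes, keeps each independently with probability $p$, and treats every kept cube in the same way, indefinitely. For large $N$, the connectivity of the limit set is governed by site percolation on the graph $\IL^d$ with vertex set $\IZ^d$ in which distinct sites $x,y$ are adjacent when
\[
\max_i|x_i-y_i|=1\quad\text{and}\quad\min_i|x_i-y_i|=0 .
\]
Equivalently, the cubes $x+[0,1]^d$ and $y+[0,1]^d$ share at least an edge. Write $\pc\in(0,1)$ for the site percolation threshold of $\IL^d$. The critical value of Mandelbrot's model tends to $\pc$ as $N\to\infty$. This is due to Chayes and Chayes \cite{ChaCha} for $d=2$ and to Falconer and Grimmett \cite{FalGri} in general. Our subject is the corresponding result when the number of kept cubes is prescribed.

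\subsection[k-fractal percolation]{$k$-fractal percolation}

Fix an integer $0<k\leq N^d$. In the \emph{$k$-model} (see \cite{Cha,DekDon}), each kept cube passes on exactly $k$ of its $N^d$ subcubes, the choices being uniform and independent. Let $D^n$ be the union of the cubes kept at step $n$, and let $D=\bigcap_n D^n$. We say that $D$ \emph{crosses} if it has a connected subset meeting both the left face $\{x_1=0\}$ and the right face $\{x_1=1\}$ of the unit cube. Put
\[
\theta(k,N,d)=\IP(D\text{ crosses}),\qquad k_c(N,d)=\min\{k:\theta(k,N,d)>0\}.
\]
We give a new proof of the following theorem of Broman, van de Brug, Camia, Joosten and Meester \cite[Theorem 1.1]{BBCJM}.

\begin{theorem}\label{thm main}
For every $d\geq2$,
\[
\lim_{N\to\infty}\frac{k_c(N,d)}{N^d}=\pc .
\]
\end{theorem}

The lower bound in \cite{BBCJM} is obtained by embedding the $k$-model in a Mandelbrot process conditioned to contain an infinite $k$-ary tree, and then quoting the subcritical theorem of \cite{FalGri}. For the upper bound, the cubes of all levels are placed in a single order and explored one at a time, and each must connect to target sets left by its predecessors. Every step involves a coupling of three random sets and a lemma of \cite{FalGri} on hitting such targets.

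Our proof needs neither the ordering nor these couplings. It rests on the observation that a uniform $k$-set is a Bernoulli set conditioned on an event of \emph{polynomially} small probability, whereas the failures that matter are \emph{exponentially} unlikely in $N$. Below $\pc$, this makes a first moment bound sufficient. Above $\pc$, bad cubes are so rare that a cube sees only a bounded number of bad subcubes, and deleting these costs a constant factor. The result is a recursion $\epsilon_{n+1}\leq(3N)^{2d}\epsilon_n^2+o(N^{-3d})$ for the probability that a cube is bad.

\begin{remark}
The ingredients have the following origins. The conditioning bound is familiar from random graphs, where a version of it is called Pittel's inequality \cite{JLR}. Recursively defined good cubes that tolerate a few bad subcubes go back to Chayes, Chayes and Durrett \cite{CCD}, and quadratic recursions are standard in multiscale arguments. That contacts at corners can be ignored was observed in \cite{FalGri}. Section \ref{sec box} adapts the usual slab arguments of \cite{GriMar} and \cite[Section 7.4]{Gri} to boxes that may share only an edge.
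\end{remark}

\subsection{Generalized fractal percolation}

In the \emph{generalized model} of \cite{BBCJM}, each cube replaces $k$ by its own independent copy of a random variable $Y=Y(N,d)\in\{0,\dots,N^d\}$. Let $\phi(Y,N,d)$ be the probability that the limit set crosses. A binomial $Y$ gives Mandelbrot's model.

\begin{theorem}\label{thm general}
Let $d\geq2$ and let $N\to\infty$.
\begin{itemize}
\item[$(i)$] If $\IP(Y\geq qN^d)\to1$ for some $q>\pc$, then $\phi(Y,N,d)\to1$.
\item[$(ii)$] If $\IP(Y\leq qN^d)\to1$ for some $q<\pc$, then $\phi(Y,N,d)=0$ for all large $N$.
\end{itemize}
\end{theorem}

Part (i) is \cite[Theorem 1.4]{BBCJM}, and part (ii) answers \cite[Open problem 1.6]{BBCJM}. Neither is needed for Theorem \ref{thm main}.

Section \ref{sec pre} fixes notation and lists the facts about Bernoulli percolation that we quote. Theorem \ref{thm main} is proved in Sections \ref{sec sub}--\ref{sec box}, and Theorem \ref{thm general} in Section \ref{sec general}.

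\section{Preliminaries}\label{sec pre}

It is convenient to run the process in all of $\IR^d$. A \emph{level-$n$ cube}, $n\geq0$, is a set $N^{-n}(z+[0,1]^d)$ with $z\in\IZ^d$, and we identify it with the site $z$ of $\IL^d$. Its \emph{children}, the level-$(n+1)$ cubes inside it, then form the box
\[
B_z=Nz+\{0,\dots,N-1\}^d .
\]
Distances between sites are taken in the supremum norm. A \emph{path} is a sequence of sites in which consecutive terms are equal or adjacent. The parents of the cubes of a path again form a path. We write $jQ$ for the cube with the same center as $Q$ and $j$ times its side length.

Every cube $Q$ carries an independent, uniformly chosen set $S(Q)$ of $k$ children, which we call \emph{selected}. Level-$0$ cubes are \emph{retained}, and so are the selected children of retained cubes. Thus $D^n$ is the union of the retained level-$n$ cubes in $[0,1]^d$. Let $E_n$ be the event that these cubes contain a path from the left face to the right face. Passing to parents shows that $E_{n+1}\subset E_n$.

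\begin{lemma}\label{lem limit}
On $\bigcap_nE_n$ the set $D$ crosses. If $k<N^d$, the converse holds a.s.
\end{lemma}

\begin{proof}
The paths given by the events $E_n$ are compact connected sets. Any subsequential Hausdorff limit of them is connected, lies in $D$ and meets both faces.

A given point lies in $D^n$ with probability at most $2^d(k/N^d)^n$. So if $k<N^d$, then a.s.\ $D$ contains no corner of any cube. Two level-$n$ cubes that share a point of $D$ are then equal or adjacent. Hence the cubes of $D^n$ that meet a given connected subset of $D$ form a connected subgraph of $\IL^d$.
\end{proof}

Let $P_p$ be Bernoulli site percolation on $\IL^d$ with density $p\in(0,1)$. We compare it with the $k$-model for
\begin{equation}\label{eq k}
k=\lfloor(N^d+1)p\rfloor .
\end{equation}
This is a most likely value among the $N^d+1$ values of a binomial variable with parameters $N^d$ and $p$. So $S(Q)$ is distributed as a Bernoulli set conditioned on an event of probability at least $1/(N^d+1)$. Therefore
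\begin{equation}\label{eq compare}
\IP(A)\leq(N^d+1)^{r}P_p(A)
\end{equation}
for every event $A$, monotone or not, determined by the selected children of $r$ cubes of one level. On the right, ``selected'' is to be read as ``open''.

Apart from the FKG inequality, we quote three classical facts. Throughout, $c>0$ denotes a constant depending on $p$ and $d$, and estimates are asserted for $N$ large in terms of $p$ and $d$.
\begin{itemize}
\item[(P1)] \emph{Exponential decay} \cite{Men,AizBar}; see \cite{AntVes} for site percolation on any transitive graph. If $p<\pc$, then an open path joins the origin to a site at distance $N$ with probability at most $e^{-cN}$.
\item[(P2)] \emph{Planar crossings} (\cite{Rus}, with exponential decay on the matching lattice). If $d=2$ and $p>p_c(2)$, then a $2N\times N$ rectangle has an open crossing in the long direction with probability at least $1-e^{-cN}$.
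\item[(P3)] \emph{The slab theorem} \cite[Theorem A]{GriMar}. If $d\geq3$ and $p>\pc$, then for some $L$ the set $\IZ_+^2\times\{0,\dots,L-1\}^{d-2}$ contains an infinite open cluster with positive probability.
\end{itemize}

\begin{remark}
The slab theorem is usually written out for the nearest-neighbor lattice. It holds equally for $\IL^d$, which has the same symmetries and whose edges also have length one. It is no stronger an input than the one used in \cite{BBCJM}: the target lemma of \cite{FalGri} for $\IL^d$, applied to the boxes of a quadrant one after another, implies (P3).
\end{remark}

\section[Proofs of the k-fractal results]{Proofs of the $k$-fractal results}\label{sec proofs}

We treat the two sides of $\pc$ separately. In both statements $k$ is given by \eqref{eq k}.

\begin{theorem}\label{thm sub}
If $0<p<\pc$, then $\theta(k,N,d)=0$ for all large $N$.
\end{theorem}

\begin{theorem}\label{thm super}
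If $\pc<p<1$, then $\theta(k,N,d)\geq1-3N^{-3d}$ for all large $N$.
\end{theorem}

\noindent
Since $\theta$ is non-decreasing in $k$ and $k/N^d\to p$, together they give Theorem \ref{thm main}.

\subsection{Proof of Theorem \ref{thm sub}}\label{sec sub}

A crossing forces an unlikely event at every scale around its starting point, and different scales are independent.

\begin{proof}[Proof of Theorem \ref{thm sub}]
Call a cube $Q$ \emph{leaky} if some path of selected cubes starts at a child of $Q$ and reaches distance $N$ from that child. This depends only on $S(R)$ for the $3^d$ cubes $R\subset3Q$ of the same level as $Q$. In particular, cubes of different levels are leaky independently. By \eqref{eq compare} and (P1),
\begin{equation}\label{eq leaky}
\IP(Q\text{ is leaky})\leq(N^d+1)^{3^d}N^de^{-cN}\leq N^{-2d}.
\end{equation}

Suppose that $E_{n+1}$ occurs, and take a crossing path of level $n+1$. For $1\leq m\leq n$, it projects to a path of selected level-$(m+1)$ cubes whose ends are at distance $N^{m+1}-1\geq N$. So the ancestors of its first cube at levels $1,\dots,n$ are all leaky. There are at most $N^{dn}$ possible lines of ancestors, whence
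\[
\IP(E_{n+1})\leq N^{dn}N^{-2dn}\longrightarrow0\qquad(n\to\infty).
\]
Now apply Lemma \ref{lem limit}.
\end{proof}

\subsection{Proof of Theorem \ref{thm super}}\label{sec super}

Fix $p\in(\pc,1)$. We define good cubes in such a way that a path of good cubes can be refined to a path of good children. Then we show that bad cubes are rare, uniformly in the number of refinements.

Let $\omega\subset\IZ^d$ be a set of open sites. A \emph{spanning cluster} of $B_z$ is a connected component of $\omega\cap B_z$ that meets all $2d$ faces of $B_z$. We call $B_z$ \emph{well connected} in $\omega$ if it has a spanning cluster and, for every $z'$ adjacent to $z$, each spanning cluster of $B_z$ is joined to each spanning cluster of $B_{z'}$ by an open path in $B_z\cup B_{z'}$. The next estimate concerns Bernoulli percolation alone and is proved in Section \ref{sec box}.

\begin{lemma}\label{lem box}
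For large $N$, we have $P_p(B_0\text{ is not well connected})\leq e^{-cN}$.
\end{lemma}

Every cube is \emph{$0$-good}. A cube is \emph{$(n+1)$-good} if its box of children is well connected when the cubes of the next level that are both selected and $n$-good are declared open.

\begin{lemma}\label{lem good}
If the three level-$0$ cubes $Q_j=[0,1]^d+je_1$, $j=-1,0,1$, are $n$-good, then $E_n$ occurs.
\end{lemma}

\begin{proof}
Given a path of retained $(m+1)$-good cubes, choose a spanning cluster in each of them and join consecutive clusters. This yields a path of retained $m$-good children, which lies within the given path and runs from its first cube to its last. Apply this $n$ times, starting from $Q_{-1},Q_0,Q_1$. We obtain a path of retained level-$n$ cubes from $Q_{-1}$ to $Q_1$ inside $Q_{-1}\cup Q_0\cup Q_1$. A piece of it crosses $Q_0$.
\end{proof}

The probability $\epsilon_n$ that a cube is not $n$-good is the same for all cubes.

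\begin{lemma}\label{lem prob}
For large $N$, we have $\epsilon_n\leq N^{-3d}$ for all $n$.
\end{lemma}

\begin{proof}
Whether $Q$ is $n$-good depends only on $S(R)$ for cubes $R\subset5Q$ that are no larger than $Q$. This follows by induction on $n$, since $5C\subset5Q$ for every cube $C\subset3Q$ of the next level. Consequently, two distinct cubes of one level that are congruent modulo $5$ in every coordinate are $n$-good independently.

Fix $Q$. Among the $(3N)^d$ cubes of the next level in $3Q$, let $F$ be the set of those that are not $n$-good. If $|F|>5^d$, then two members of $F$ are congruent modulo $5$. Thus
\[
\IP(|F|>5^d)\leq(3N)^{2d}\epsilon_n^2 .
\]
The set $F$ is independent of the sets $S(R)$ with $R$ of the same level as $Q$. Moreover, deleting a fixed set from a Bernoulli configuration is the same as conditioning that set to be closed. So by \eqref{eq compare} and Lemma \ref{lem box},
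\[
\IP(Q\text{ is not $(n+1)$-good}\mid F)\leq(N^d+1)^{3^d}(1-p)^{-|F|}e^{-cN}.
\]
Combining the two bounds gives
\[
\epsilon_{n+1}\leq(3N)^{2d}\epsilon_n^2+(N^d+1)^{3^d}(1-p)^{-5^d}e^{-cN}.
\]
Take $N$ so large that both $9^dN^{-4d}$ and the last term are at most $\frac12N^{-3d}$. Then $\epsilon_n\leq N^{-3d}$ implies $\epsilon_{n+1}\leq N^{-3d}$, and $\epsilon_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm super}]
Lemmas \ref{lem good} and \ref{lem prob} give $\IP(E_n)\geq1-3N^{-3d}$ for every $n$. The events $E_n$ decrease, so Lemma \ref{lem limit} finishes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lem box}}\label{sec box}

For $d\geq3$ we cut the boxes into thin layers, each of which gives two crossings a fresh chance to merge. We first recall the finite form of (P3). It is the analogue for $\IL^d$ of \cite[Lemma 7.78]{Gri}, and we include the argument for completeness. A \emph{plate} is a box with $L$ sites in one direction and $N$ sites in each of the others.

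\begin{lemma}\label{lem plate}
Let $d\geq3$ and $p>\pc$. There are $L$ and $\delta>0$ such that, for all $N\geq L$, any two sites of a plate are joined by an open path in that plate with $P_p$-probability at least $\delta$.
\end{lemma}

\begin{proof}
Take $L$ from (P3) at some density $p'\in(\pc,p)$, and put $I=\{0,\dots,L-1\}^{d-2}$. By FKG, the origin lies in an infinite open cluster of $\IZ_+^2\times I$ with $P_{p'}$-probability $a>0$. Call $\{v\}\times I$ the \emph{column} over $v\in\IZ^2$, and let $R_\ell=\{0,\dots,\ell\}^2\times I$.

Let $\ell\geq1$. By the symmetry between the first two coordinates, the column over $(0,0)$ is joined in $R_\ell$ to $\{x_1=\ell\}$ with $P_{p'}$-probability at least $a/2$. By reflection and FKG, with probability at least $a^2/4$ this happens and the column over $(\ell,0)$ is also joined in $R_\ell$ to $\{x_1=0\}$. The projections of the two paths to $[0,\ell]^2$, drawn as polygonal curves, intersect. Hence some unit square of $[0,\ell]^2$ has a corner on each of them. Now raise the density to $p$ by opening further sites independently. With conditional probability at least $(p-p')^{6|I|}$, the columns over the corners of that square and over $(0,0)$ and $(\ell,0)$ are then entirely open. So the last two columns are open and joined in $R_\ell$ with $P_p$-probability at least $\delta_0=a^2(p-p')^{6|I|}/4$. This bound also holds for $\ell=0$.

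Two sites of a plate that differ only in one long direction, by $\ell\leq N/2$, lie in these two columns of a copy of $R_\ell$ inside the plate; the other side of the square fits in a second long direction. Two sites that differ only in the short direction lie in a copy of $R_0$ inside the plate. Any two sites are linked by at most $2d$ such moves, so FKG gives the lemma with $\delta=\delta_0^{2d}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem box}]
Let $d=2$. By (P2), with probability at least $1-4e^{-cN}$ all four rectangles $B_0\cup B_z$, with $z$ adjacent to $0$, are crossed in the long direction. Then $B_0$ has a horizontal and a vertical crossing, which meet and give a spanning cluster. The long crossing of $B_0\cup B_z$ meets every spanning cluster of either box. So $B_0$ is well connected.

Let $d\geq3$ and $m=\lfloor N/L\rfloor$. Let $z$ be equal or adjacent to $0$, and let $i$ be a direction with $z_i=0$. Put $W=B_0\cup B_z$ and regard $x_i$ as height. We claim that, outside an event of probability at most $4N^{2d}(1-\delta^2)^{m-1}$,
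\begin{equation}\label{eq unique}
\text{all open paths that cross $W$ in direction $i$ are joined in $W$.}
\end{equation}
Starting from the bottom, mark off $m$ layers of thickness $L$ in $W$. Each layer is a plate, or two plates containing a pair of adjacent sites. By Lemma \ref{lem plate}, any two of its sites are joined within it with probability at least $\delta^2$. Fix sites $x,y$ at the bottom of $W$. Let $A_j$ be the event that, within the first $j$ layers, $x$ and $y$ are both joined to the top of layer $j$ but not to each other. Then $A_{j+1}\subset A_j$. Given a configuration in $A_j$ on the first $j$ layers, pick sites $x',y'$ at the top of layer $j$ that are joined there to $x$ and $y$, respectively. If $x'+e_i$ and $y'+e_i$ are joined in the next layer, then $A_{j+1}$ fails. Hence $P_p(A_m)\leq(1-\delta^2)^{m-1}$, and summing over $x,y$ proves the claim.

Next, for $i=1,2$, the box $B_0$ contains $m$ disjoint plates with short direction $i$. Outside an event of probability at most $(1-\delta)^m$, one of them contains an open path between two opposite corners. This path crosses $B_0$ in every direction other than $i$.

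Suppose that none of these boundedly many exceptional events occurs. The two paths just found both cross $B_0$ in direction $3$. By \eqref{eq unique} with $z=0$ they lie in one cluster of $B_0$, which is therefore spanning. If $z$ is adjacent to $0$, then $z_i=0$ for some $i$, and \eqref{eq unique} joins every spanning cluster of $B_0$ to every spanning cluster of $B_z$. So $B_0$ is well connected.
\end{proof}

This completes the proof of Theorem \ref{thm main}.

\subsection{Proof of Theorem \ref{thm general}}\label{sec general}

Give each cube $Q$ a copy $Y(Q)$ of $Y$ and a uniformly random ordering of its children, all independently. The generalized model selects the first $Y(Q)$ children, and we let $S(Q)$ consist of the first $k$.

\begin{proof}[Proof of Theorem \ref{thm general}]
(i) Fix $p\in(\pc,q)$ and $\eta>0$ with $(1-\eta)p>\pc$, and define $k$ by \eqref{eq k}. For large $N$ we have $\IP(Y\geq k)\geq1-\eta$. We can therefore mark cubes with probability $1-\eta$, independently of each other and of the orderings, so that $Y(Q)\geq k$ whenever $Q$ is marked. Let $S'(Q)$ be the set of marked members of $S(Q)$. The sets $S'(Q)$ are i.i.d., and being independent thinnings of the $S(Q)$ they satisfy \eqref{eq compare} with $(1-\eta)p$ in place of $p$. The proof of Theorem \ref{thm super} used nothing else about the selected sets, so the limit set built from $S'$ crosses with probability at least $1-3N^{-3d}$. If the unit cube is marked, that set is contained in the limit set of the generalized model. Thus $\phi(Y,N,d)\geq1-3N^{-3d}-\eta$, and $\eta$ can be taken arbitrarily small.

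(ii) Fix $p\in(q,\pc)$ and define $k$ by \eqref{eq k}. By \eqref{eq leaky}, a cube is leaky in the generalized model with probability
\[
\rho\leq3^d\,\IP(Y>k)+N^{-2d},
\]
which tends to $0$ as $N\to\infty$. For large $N$ we have $\IE Y<N^d$, so Lemma \ref{lem limit} applies with $\IE Y$ in place of $k$.

Suppose that $E_{n+1}$ occurs, where $n\geq2$, and put $m=N^n$. Every cube of a crossing path of level $n+1$ is at distance at least $N$ from one of its ends, so its parent is leaky. Hence there is a self-avoiding path of $m$ leaky level-$n$ cubes in $[0,1]^d$ starting at the left face. There are at most $m^{d-1}3^{dm}$ candidates for this path. Each contains at least $m/3^d$ cubes that are congruent modulo $3$, and these are leaky independently. Therefore
\[
\phi(Y,N,d)\leq\IP(E_{n+1})\leq m^{d-1}\bigl(3^d\rho^{1/3^d}\bigr)^m .
\]
For every large $N$, the right-hand side tends to $0$ as $n\to\infty$.
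\end{proof}

\begin{thebibliography}{99}

\bibitem{AizBar} M.~Aizenman and D.~J. Barsky, \emph{Sharpness of the phase transition in percolation models}, Comm. Math. Phys. \textbf{108} (1987), 489--526.

\bibitem{AntVes} T.~Antunovi\'c and I.~Veseli\'c, \emph{Sharpness of the phase transition and exponential decay of the subcritical cluster size for percolation on quasi-transitive graphs}, J. Stat. Phys. \textbf{130} (2008), 983--1009.

\bibitem{BBCJM} E.~I. Broman, T.~van de Brug, F.~Camia, M.~Joosten and R.~Meester, \emph{Fat fractal percolation and $k$-fractal percolation}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{9} (2012), 279--301. Statements are numbered as in arXiv:1111.6834.

\bibitem{ChaCha} J.~T. Chayes and L.~Chayes, \emph{The large-$N$ limit of the threshold values in Mandelbrot's fractal percolation process}, J. Phys. A \textbf{22} (1989), L501--L506.

\bibitem{CCD} J.~T. Chayes, L.~Chayes and R.~Durrett, \emph{Connectivity properties of Mandelbrot's percolation process}, Probab. Theory Related Fields \textbf{77} (1988), 307--324.

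\bibitem{Cha} L.~Chayes, \emph{Aspects of the fractal percolation process}, Fractal Geometry and Stochastics, Progr. Probab. \textbf{37}, Birkh\"auser, 1995, 113--143.

\bibitem{DekDon} F.~M. Dekking and H.~Don, \emph{Correlated fractal percolation and the Palis conjecture}, J. Stat. Phys. \textbf{139} (2010), 307--325.

\bibitem{FalGri} K.~J. Falconer and G.~R. Grimmett, \emph{On the geometry of random Cantor sets and fractal percolation}, J. Theoret. Probab. \textbf{5} (1992), 465--485. Correction: \textbf{7} (1994), 209--210.

\bibitem{Gri} G.~R. Grimmett, \emph{Percolation}, second ed., Springer, 1999.

\bibitem{GriMar} G.~R. Grimmett and J.~M. Marstrand, \emph{The supercritical phase of percolation is well behaved}, Proc. Roy. Soc. London Ser. A \textbf{430} (1990), 439--457.

\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{Man} B.~B. Mandelbrot, \emph{The Fractal Geometry of Nature}, Freeman, 1982.

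\bibitem{Men} M.~V. Menshikov, \emph{Coincidence of critical points in percolation problems}, Soviet Math. Dokl. \textbf{33} (1986), 856--859.

\bibitem{Rus} L.~Russo, \emph{On the critical percolation probabilities}, Z. Wahrsch. Verw. Gebiete \textbf{56} (1981), 229--237.

\end{thebibliography}

\end{document}
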